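\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\title{Estimating a Monotone Trend: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Woodroofe found the limiting distribution, given the past, of the isotonic estimator of a trend whose errors are stationary and satisfy the Maxwell--Woodroofe condition. We give a short proof of their theorem. A convexity lemma replaces the truncation of the convex minorant and treats interior and boundary points together. L\'evy's characterization of Brownian motion replaces the martingale approximation and the conditional central limit theorem. Their result on the penalized estimator follows from the same construction.
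\end{abstract}

\section{Introduction}

Let the observations be
$$
y_k=\phi(k/n)+X_k,\qquad k=1,\ldots,n,
$$
where $\phi$ is continuous and nondecreasing on $[0,1]$, and the errors $X_k$, indexed by all the integers, are strictly stationary, centered and square integrable. The isotonic estimator $\tilde\phi_n$ is the left derivative of the greatest convex minorant of
$$
Y_n(t)=\frac1n\sum_{k\le nt}y_k,\qquad 0\le t\le1 .
$$
One may take $Y_n$ to be this step function, as in \cite{ZW}, or the polygon joining its values at the points $k/n$, which gives the least squares estimator exactly. Our proof covers both. Since $\tilde\phi_n(1)$ is inconsistent, $\phi(1)$ is estimated either by evaluating $\tilde\phi_n$ slightly to the left of $1$ or by the penalized estimator
$$
\hat\mu_{p,n}=\max_{1\le k\le n}\frac{y_{n-k+1}+\cdots+y_n}{k+\lambda_n}.
$$

Zhao and Woodroofe \cite{ZW} obtained the limiting distributions of these estimators under condition (\ref{MW}) below. Their main result, Theorem \ref{main} here, holds conditionally on the past and allows the point of estimation to approach the boundary. They prove a conditional invariance principle by martingale approximation. They then show, with a lemma from \cite{WW}, that the minorant probably agrees near the point of interest with the minorant over a compact interval. Truncation of this kind goes back to Prakasa Rao \cite{PR}. Anevski and H\"ossjer \cite{AH} made it into a general scheme, which is applied to linear processes in \cite{DMP}. The other usual route, through the switch relation and the argmax theorem \cite{VW,WC}, requires tightness and uniqueness of a minimizer and addresses only the slope.

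Our proof uses neither truncation nor minimizers. It rests on two observations. First, convex minorants converge whenever the functions converge locally uniformly and stay above one fixed parabola (Lemma \ref{convex}). A second moment bound supplies the parabola. Second, after conditioning on past events of probability bounded away from zero, any limit of the noise is absolutely continuous with respect to Brownian motion and is still a martingale. It is therefore Brownian motion (Proposition \ref{noise}). The only theorem on dependent sums that we quote is the unconditional one of Peligrad and Utev \cite{PU}, which is also the starting point of \cite{ZW}.

The tools themselves are classical. Lemma \ref{convex} is an elementary instance of the stability of convex hulls under epi-convergence; see \cite{RW}, Chapter 7. Weighted suprema of partial sum processes go back to M\"uller \cite{Mu}, and L\'evy's theorem is a standard means of identifying weak limits. The splitting into drift and noise is taken from \cite{AH,ZW}, and a global quadratic bound on the drift appears in the treatment of $\hat\mu_{p,n}$ in \cite{ZW}. Lemma \ref{smooth} plays the role of Proposition 2 and Note 1 of \cite{AH}. Stronger conditional invariance principles are known \cite{CM}, but we do not use them.

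Section \ref{prelim} treats the errors, and Section \ref{asym} the estimators.

\section{Preliminaries}\label{prelim}

{\it Partial sums.}\quad Define $S_k$ for all integers $k$ by $S_0=0$ and $S_k-S_{k-1}=X_k$. Put $\F_k=\sigma\{X_j:j\le k\}$ and $\B_n(t)=S_{\lfloor nt\rfloor}/\sqrt n$, and let $\W$ be a standard two-sided Brownian motion. We assume the condition of Maxwell and Woodroofe \cite{MW},
\begin{equation}\label{MW}
\sum_{n\ge1}n^{-3/2}v_n<\infty,\qquad\text{where } v_n=\Vert E(S_n\mid\F_0)\Vert_2 .
\end{equation}
By Theorem 1.1 of \cite{PU}, this implies
\begin{equation}\label{max}
E\Big[\max_{k\le n}S_k^2\Big]\le Cn
\end{equation}
for a constant $C$, and $\B_n\Rightarrow\sqrt\eta\,\W$ in $D[0,1]$. Here $\eta$ is the $L^1$ limit of $E(S_n^2\mid\mathcal I)/n$, $\mathcal I$ is the invariant $\sigma$-field, and $\W$ is taken independent of $\eta$. When $\eta$ is constant, in particular for ergodic errors, this reads
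\begin{equation}\label{wip}
\B_n\Rightarrow\sigma\W\ \text{ in } D[0,1],\qquad \sigma^2=\lim_{n\to\infty} E(S_n^2)/n .
\end{equation}
The result is used in the form (\ref{wip}) throughout \cite{ZW}, and we do the same, allowing $\sigma=0$. Random $\eta$ changes the limits; that case is settled in Corollary \ref{nonerg}.

We also need the known fact that
\begin{equation}\label{small}
v_n=o(\sqrt n).
\end{equation}
Indeed, stationarity gives $v_n\le v_k+v_{n-k}$. Summing over $0\le k\le n$ gives $(n+1)v_n\le2\sum_{k\le n}v_k$, which is $o(n^{3/2})$ by (\ref{MW}) and Kronecker's lemma.

\medskip
{\it Conditioning on the past.}\quad Let $T_n$ and $T$ be random elements of a separable metric space. Say that $T_n$ {\it converges conditionally} to $T$ if $E[H(T_n)\mid\F_0]\to EH(T)$ in probability for each bounded continuous $H$. Countably many $H$ determine weak convergence. So, by passing to almost surely convergent subsequences, this is the same as convergence in probability of the conditional distributions given $\F_0$, the notion used in \cite{ZW}.

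Call a sequence of measures $P_n=P(\,\cdot\mid A_n)$ {\it admissible} if $A_n\in\F_0$ and $\inf_nP(A_n)>0$. Write $E_n$ for expectation under $P_n$.

\begin{lem}\label{events}
If $T_n\Rightarrow T$ under every admissible sequence, then $T_n$ converges conditionally to $T$.
\end{lem}

\begin{proof}
Fix $H$ and $\epsilon\in(0,1)$. Let $A_n$ be the event $\{E[H(T_n)\mid\F_0]>EH(T)+\epsilon\}$ if its probability is at least $\epsilon$, and the whole space otherwise. In the first case $E_nH(T_n)>EH(T)+\epsilon$, so that case occurs only finitely often. Repeat with $-H$.
\end{proof}

From now on $t_n\in(0,1]$ and $t_n\to t_0>0$. As in \cite{ZW}, the $m_n=nt_n$ are integers. The rescaled noise and its weighted supremum are
$$
\W_n(s)=n^{-1/3}\big[S_{m_n+\lfloor n^{2/3}s\rfloor}-S_{m_n}\big],\qquad
R_n=\sup_{s\in\R}\frac{|\W_n(s)|}{(1+|s|)^{3/2}} .
$$
We regard $\W_n$ as an element of the Skorohod space $D(\R)$. This space is Polish, and convergence in it to a continuous limit is locally uniform convergence.

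\begin{prop}\label{noise}
Assume (\ref{MW}) and (\ref{wip}). Under any admissible sequence, $R_n$ is tight and $\W_n\Rightarrow\sigma\W$.
\end{prop}

\begin{proof}
Let $j\ge1$ be an integer and $N=\lceil jn^{2/3}\rceil$. By stationarity, the restriction of $\W_n$ to $[-j,j]$ is distributed under $P$ as
$$
s\mapsto \frac{\sqrt{2N}}{n^{1/3}}\Big[\B_{2N}\Big(\frac12+\frac{n^{2/3}s}{2N}\Big)-\B_{2N}\Big(\frac12\Big)\Big].
$$
So $\W_n\Rightarrow\sigma\W$ under $P$ by (\ref{wip}). By (\ref{max}), $E\sup_{|s|\le j}\W_n(s)^2\le16Cj$, and hence
$$
ER_n^2\le\sum_{j\ge1}j^{-3}E\sup_{|s|\le j}\W_n(s)^2\le16C\sum_{j\ge1}j^{-2}.
$$

Now let $P_n$ be admissible, so that $P_n\le P/\epsilon$ for some $\epsilon>0$. Then $R_n$ and $\W_n$ are tight under $P_n$. The law of any subsequential limit $w$ of $\W_n$ is at most $1/\epsilon$ times that of $\sigma\W$. Thus $w$ inherits the almost sure path properties of $\sigma\W$: it is continuous, vanishes at $0$, and has quadratic variation $\sigma^2(t-s)$ on $[s,t]$.

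Fix $a\le s<t$. Let $U$ be a continuous function, bounded by $1$, of finitely many increments of a path within $[a,s]$. Put $i=m_n+\lfloor n^{2/3}s\rfloor$ and $k=\lfloor n^{2/3}t\rfloor-\lfloor n^{2/3}s\rfloor$. For large $n$ we have $i\ge0$, so $1_{A_n}U(\W_n)$ is $\F_i$-measurable, and by (\ref{small})
$$
\big|E_n\big[U(\W_n)\{\W_n(t)-\W_n(s)\}\big]\big|
\le\frac{E|E(S_{i+k}-S_i\mid\F_i)|}{\epsilon n^{1/3}}\le\frac{v_k}{\epsilon n^{1/3}}\to0 .
$$
The integrands on the left have bounded second moments under $P_n$, so in the limit $E[U(w)\{w(t)-w(s)\}]=0$. Therefore $u\mapsto w(a+u)-w(a)$, $u\ge0$, is a continuous martingale with quadratic variation $\sigma^2u$. By L\'evy's theorem (\cite{RY}, Theorem IV.3.6), it is distributed as $\sigma$ times a standard Brownian motion. Since $a$ is arbitrary and $w(0)=0$, $w$ has the law of $\sigma\W$.
\end{proof}

\section{Asymptotic distributions}\label{asym}

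{\it The isotonic estimator.}\quad Suppose that $\phi$ is continuously differentiable near $t_0$, that $\phi'(t_0)>0$, and that $n^{1/3}(1-t_n)\to\ell\in[0,\infty]$. Put $I_n=[-n^{1/3}t_n,\,n^{1/3}(1-t_n)]$ and $I=(-\infty,\ell)$, and define
\begin{align*}
\Z_n(s)&=n^{2/3}\big[Y_n(t_n+n^{-1/3}s)-Y_n(t_n)\big]-n^{1/3}\phi(t_n)s,&&s\in I_n,\\
\Z(s)&=\sigma\W(s)+\tfrac12\phi'(t_0)s^2,&&s\in\R .
\end{align*}
Write $G_Jf$ for the greatest convex minorant of $f$ on $J$, and let primes on convex functions denote left derivatives. Taking minorants commutes with rescaling and with adding affine functions, so
$$
\Xi_n:=n^{1/3}\big[\tilde\phi_n(t_n)-\phi(t_n)\big]=(G_{I_n}\Z_n)'(0).
$$

For functions $f_n:I_n\to\R$ and a continuous $f:\R\to\R$, write $f_n\rightsquigarrow f$ if
\begin{itemize}
\item[(i)] $\sup\{|f_n(s)-f(s)|:s\in I_n,\ |s|\le K\}\to0$ for every $K$, and
\item[(ii)] there are $c>0$ and $r$ such that $f_n(s)\ge cs^2-r$ on $I_n$ for all large $n$.
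\end{itemize}

\begin{prop}\label{couple}
Assume (\ref{MW}) and (\ref{wip}), and let $P_n$ be admissible. Every subsequence has a further subsequence along which one can construct, on one probability space, processes $\Z_n^*$ and $\Z^*$ such that $\Z_n^*$ has the law of $\Z_n$ under $P_n$, $\Z^*$ has the law of $\Z$, and $\Z_n^*\rightsquigarrow\Z^*$ almost surely.
\end{prop}

\begin{proof}
Take $Y_n$ to be the step function. Then $\Z_n=\W_n+D_n$ with $D_n$ nonrandom. Riemann sums of the monotone function $\phi$ have error $O(1/n)$, so uniformly on $I_n$,
$$
D_n(s)=\int_0^su\,q_n(u)\,du+O(n^{-1/3}),\qquad
q_n(u)=\frac{\phi(t_n+n^{-1/3}u)-\phi(t_n)}{n^{-1/3}u}.
$$
By the mean value theorem, $q_n(u)\to\phi'(t_0)$ uniformly for bounded $u\in I_n$. Choose $\delta\in(0,1)$ such that $\phi'\ge\phi'(t_0)/2$ at points of $[0,1]$ within $2\delta$ of $t_0$. Once $|t_n-t_0|\le\delta$, monotonicity gives, for all $t\in[0,1]$,
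$$
|\phi(t)-\phi(t_n)|\ge\tfrac12\phi'(t_0)\min(|t-t_n|,\delta)\ge\tfrac12\phi'(t_0)\,\delta\,|t-t_n| .
$$
So $q_n\ge\delta\phi'(t_0)/2$ throughout $I_n$, and $D_n\rightsquigarrow\frac12\phi'(t_0)s^2$.

By Proposition \ref{noise}, the pair $(\W_n,R_n)$ is tight under $P_n$. The theorems of Prohorov and Skorohod give a further subsequence and copies $(\W_n^*,R_n^*)$ that converge almost surely to a limit $(w,R)$, where $w$ has the law of $\sigma\W$. Put $\Z_n^*=\W_n^*+D_n$ and $\Z^*(s)=w(s)+\frac12\phi'(t_0)s^2$. Then (i) holds because $w$ is continuous. Condition (ii) holds because $|\W_n^*(s)|\le R_n^*(1+|s|)^{3/2}$, the convergent sequence $R_n^*$ is bounded, and $3/2<2$.

If $Y_n$ is the polygon, then $\Z_n$ is replaced by its linear interpolant on a grid of mesh $n^{-2/3}$. This preserves (i) by the continuity of the limit, and (ii) by the convexity of the parabola.
\end{proof}

It remains to see what $\rightsquigarrow$ implies for the minorants.

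\begin{lem}\label{convex}
Let $\ell>0$ and $f_n\rightsquigarrow f$. Then $g_n=G_{I_n}f_n$ converges to $g=G_If$ uniformly on compact subsets of $I$. If $g$ is differentiable at $0$, then $g_n'(0)\to g'(0)$.
\end{lem}

\begin{proof}
The parabola in (ii) lies below $g$, and below $g_n$ for large $n$, so these functions are finite. On $I$, the function $\limsup_ng_n$ is convex and at most $f$. Hence it is at most $g$.

For the reverse inequality, fix $x\in I$ and $\epsilon>0$, and let $L$ be a support line of $g$ at $x$. Then $L\le f$ on $I$. Choose $K$ so that $L(s)\le cs^2-r$ for $|s|>K$. For large $n$ we have
$$
L-\epsilon\le f_n\quad\text{on all of } I_n .
$$
This follows from (ii) where $|s|>K$, and from (i) where $|s|\le K$. (If $I_n$ extends past a finite $\ell$, it does so by $o(1)$, and $f-L$ is continuous at $\ell$.) Therefore $g_n(x)\ge L(x)-\epsilon=g(x)-\epsilon$.

Thus $g_n\to g$ pointwise on $I$, and for convex functions this implies locally uniform convergence (\cite{Ro}, Theorem 10.8). For the slopes, let $n\to\infty$ and then $h\downarrow0$ in
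$$
\frac{g_n(0)-g_n(-h)}h\le g_n'(0)\le\frac{g_n(h)-g_n(0)}h. \qedhere
$$
\end{proof}

\begin{lem}\label{smooth}
If $\ell>0$, then $g=G_I\Z$ is almost surely differentiable at $0$.
\end{lem}

\begin{proof}
If $\sigma=0$, then $g$ is a parabola. Otherwise $\liminf_{s\downarrow0}\Z(s)/s=-\infty$ almost surely, so no line through the origin lies below $\Z$. Since $g$ has a support line at $0$, it follows that $g(0)<\Z(0)=0$. By continuity, the chord of $g$ over a small interval $[-h,h]$ then lies below $\Z$. Replacing $g$ by that chord on $[-h,h]$ gives a convex minorant no smaller than $g$. So $g$ is affine on $[-h,h]$.
\end{proof}

The condition $\ell>0$ in the next statement says that $\{t_n\}$ is regular in the sense of \cite{ZW}. It is automatic when $t_0<1$.

\begin{thm}[Zhao and Woodroofe]\label{main}
Assume (\ref{MW}) and (\ref{wip}). Let $\phi$ be continuously differentiable near $t_0\in(0,1]$ with $\phi'(t_0)>0$. Let $t_n\to t_0$ and $n^{1/3}(1-t_n)\to\ell\in(0,\infty]$. For every compact interval $J\subset I=(-\infty,\ell)$, the pair
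$$
T_n=\big((G_{I_n}\Z_n)|_J,\ \Xi_n\big)\quad\text{converges conditionally to}\quad T=\big((G_I\Z)|_J,\ (G_I\Z)'(0)\big)
$$
in $C(J)\times\R$.
\end{thm}

\begin{proof}
Let $P_n$ be admissible, and form $T_n^*$ and $T^*$ from the processes of Proposition \ref{couple}. By Lemmas \ref{convex} and \ref{smooth}, $T_n^*\to T^*$ almost surely. So every subsequence has a further subsequence along which $T_n\Rightarrow T$ under $P_n$. The whole sequence therefore converges, and Lemma \ref{events} applies.
\end{proof}

Condition (\ref{MW}) entered only through (\ref{max}), (\ref{wip}) and (\ref{small}), so the theorem holds for all stationary errors with those three properties. For $\ell=\infty$, the limit of $\Xi_n$ has the familiar law of $2[\frac12\sigma^2\phi'(t_0)]^{1/3}\arg\min_s\{\W(s)+s^2\}$; see \cite{AH,ZW}.

\medskip
{\it The penalized estimator.}\quad Taking $t_n=1$ and $\ell=0$ in Proposition \ref{couple} gives the second theorem of \cite{ZW}, in conditional form.

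\begin{thm}\label{pen}
Assume (\ref{MW}) and (\ref{wip}). Let $\phi$ be continuously differentiable near $1$ with $\phi(1)\phi'(1)>0$, and let $\lambda_n=\alpha n^{1/3}$ with $\alpha>0$. Then $n^{1/3}[\hat\mu_{p,n}-\phi(1)]$ converges conditionally to
$$
\sup_{t>0}\frac{\sigma\W(t)-\alpha\phi(1)-\frac12\phi'(1)t^2}{t}.
$$
\end{thm}

\begin{proof}
Since $\phi$ is nondecreasing, $\phi'(1)$ and $b=\alpha\phi(1)$ are both positive. From the definitions,
$$
n^{1/3}[\hat\mu_{p,n}-\phi(1)]=\max_t\frac{-\Z_n(-t)-b}{t+\alpha n^{-1/3}},
$$
where $t$ ranges over the points $kn^{-2/3}$, $1\le k\le n$. Replace $\Z_n$ by any $f_n\rightsquigarrow f$ with $f(0)=0$, and fix $M>0$. For small $\delta$ and large $n$, the ratio is below $-M$ outside $[\delta,1/\delta]$: its numerator is at most $-b/2$ for $t<\delta$ by (i), and at most $r-ct^2$ for $t>1/\delta$ by (ii). On $[\delta,1/\delta]$ the ratio converges uniformly to $[-f(-t)-b]/t$, and the grid becomes dense. As $M$ is arbitrary, the maximum converges to $\sup_{t>0}[-f(-t)-b]/t$. Now apply Proposition \ref{couple} and Lemma \ref{events} as before, and note that $-\W(-t)$ is a Brownian motion.
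\end{proof}

{\it Nonergodic errors.}\quad Constancy of $\eta$ is not listed as a hypothesis in the 2008 version of \cite{ZW}, but it is needed for a limit with constant $\sigma$. For example, let $X_k=V\xi_k$, where the $\xi_k$ are independent standard normal variables and $V$ is an independent fair coin with values $0$ and $1$. Then $v_n=0$ and $\sigma^2=1/2$. But $\Xi_n\to0$ on the event $\{X_0=0\}\in\F_0$, which has probability $1/2$. The statement that holds under (\ref{MW}) alone is the following.

\begin{cor}\label{nonerg}
Without (\ref{wip}), Theorems \ref{main} and \ref{pen} hold with $\eta$ in place of $\sigma^2$. That is, if $T_n$ is the statistic in either theorem and $\nu_{\sigma^2}$ is its stated limit law, then $E[H(T_n)\mid\F_0]\to\int H\,d\nu_\eta$ in probability for each bounded continuous $H$.
\end{cor}

\begin{proof}
Let $Q$ be the conditional law of the error sequence given $\mathcal I$. It is almost surely stationary and ergodic. It can be recovered from ergodic averages over the past, so it is $\F_0$-measurable up to null sets. Consequently the conditional expectation of a given integrable variable given $\F_0$ under $P$ is also a version under almost every $Q$. By Jensen's inequality,
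$$
E\sum_nn^{-3/2}\Vert E(S_n\mid\F_0)\Vert_{L^2(Q)}\le\sum_nn^{-3/2}v_n<\infty .
$$
So almost every $Q$ has finite variance and satisfies (\ref{MW}). This forces $E_QX_0=0$, because $n|E_QX_0|\le\Vert E(S_n\mid\F_0)\Vert_{L^2(Q)}$. Thus (\ref{wip}) holds under $Q$, with $\sigma^2=\lim E_Q(S_n^2)/n=\eta$. The theorems give $E_Q\big|E[H(T_n)\mid\F_0]-\int H\,d\nu_\eta\big|\to0$, and bounded convergence allows us to average over $Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} Anevski, D. and H\"ossjer, O. (2006). A general asymptotic scheme for inference under order restrictions. {\it Ann. Statist.} {\bf 34}, 1874--1930.

\bibitem{CM} Cuny, C. and Merlev\`ede, F. (2014). On martingale approximations and the quenched weak invariance principle. {\it Ann. Probab.} {\bf 42}, 760--793.

\bibitem{DMP} Dedecker, J., Merlev\`ede, F. and Peligrad, M. (2011). Invariance principles for linear processes with application to isotonic regression. {\it Bernoulli} {\bf 17}, 88--113.

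\bibitem{MW} Maxwell, M. and Woodroofe, M. (2000). Central limit theorems for additive functionals of Markov chains. {\it Ann. Probab.} {\bf 28}, 713--724.

\bibitem{Mu} M\"uller, D. W. (1968). Verteilungs-Invarianzprinzipien f\"ur das starke Gesetz der gro\ss en Zahl. {\it Z. Wahrsch. Verw. Gebiete} {\bf 10}, 173--192.

\bibitem{PU} Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. {\it Ann. Probab.} {\bf 33}, 798--815.

\bibitem{PR} Prakasa Rao, B. L. S. (1969). Estimation of a unimodal density. {\it Sankhy\=a Ser. A} {\bf 31}, 23--36.

\bibitem{RY} Revuz, D. and Yor, M. (1999). {\it Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

\bibitem{Ro} Rockafellar, R. T. (1970). {\it Convex Analysis}. Princeton University Press.

\bibitem{RW} Rockafellar, R. T. and Wets, R. J.-B. (1998). {\it Variational Analysis}. Springer.

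\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.

\bibitem{WW} Wang, X. and Woodroofe, M. (2007). A Kiefer--Wolfowitz comparison theorem for Wicksell's problem. {\it Ann. Statist.} {\bf 35}, 1559--1575.

\bibitem{WC} Westling, T. and Carone, M. (2020). A unified study of nonparametric inference for monotone functions. {\it Ann. Statist.} {\bf 48}, 1001--1024.

\bibitem{ZW} Zhao, O. and Woodroofe, M. (2008). Estimating a monotone trend. arXiv:0812.3188. Published in {\it Statist. Sinica} {\bf 22} (2012), 359--378. Our references are to the 2008 version.

\end{thebibliography}

\end{document}
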